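\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}
\newcommand\fG{\mathfrak G}
\newcommand\fM{\mathfrak M}
\newcommand\fN{\mathfrak N}
\newcommand\HOM{\mathcal Hom}
\newcommand\isoto{\xrightarrow{\,\sim\,}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
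\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Symplectic realizations of moduli of sheaves]{Minimal symplectic realizations of moduli spaces of sheaves on Poisson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth connected open subset of finite type in the moduli space of simple sheaves on a complex projective Poisson surface. The sheaves and the anticanonical divisor are arbitrary. We show that $U$ has an algebraic symplectic realization, and we find the least possible dimension of one. In particular, $U$ is a reduction of a symplectic variety if and only if its Poisson structure has constant rank. This answers a question of Biswas and Markushevich.
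\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a smooth connected complex projective surface $S$ and a Poisson structure $0\ne\gamma\in H^0(S,\omega_S^{-1})$. Its zero divisor $D$ may be singular, disconnected or non-reduced. We only assume $D\ne\varnothing$, since otherwise the moduli spaces below are already symplectic \cite{Mu}. Let $\fM$ be the smooth locus of the algebraic space of simple sheaves on $S$ \cite{AK}. Its tangent and cotangent spaces at $F$ are $\Ext^1(F,F)$ and $\Ext^1(F,F\otimes\omega_S)$, paired by $\langle\alpha,v\rangle=\int_S\Tr(\alpha\circ v)$. The formula
\[
P(\alpha,\alpha')=\langle\alpha,\gamma\alpha'\rangle
\]
defines a Poisson structure on $\fM$ \cite{Ty,Bo,HM,Ra}.

Write $F_D=F\otimes^L\cO_D$ for the derived restriction of $F$, a perfect complex on $D$. There is an exact sequence
\begin{equation}\label{les}
\begin{split}
\CC\longrightarrow\End(F_D)\longrightarrow\Ext^1(F,F\otimes\omega_S)&\xrightarrow{\ \gamma\ }\Ext^1(F,F)\\
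&\longrightarrow\Ext^1_D(F_D,F_D)\longrightarrow\CC,
\end{split}
\end{equation}
whose outer terms are $\Hom(F,F)$ and $\Ext^2(F,F\otimes\omega_S)$. Hence the corank of $P$ at $F$ is
\[
k(F)=\dim\big(\End(F_D)/\CC\cdot\mathrm{id}\big).
\]

A \emph{symplectic realization} of an open subset $U\subset\fM$ is a surjective Poisson submersion $\beta:(X,\sigma)\to(U,P)$ with $X$ symplectic. If the fibers of $\beta$ are isotropic, $U$ is called a \emph{Poisson reduction} of $X$. Holomorphic realizations of dimension $2\dim U$ exist for all Poisson manifolds \cite{BX}, but we are interested in algebraic ones.

Biswas and Markushevich \cite{BM} asked whether simple sheaves on $S$ can be given an extra structure whose moduli space is symplectic and has the original moduli space as a Poisson reduction. They proved this for line bundles on smooth curves transversal to a smooth $D$, assumed semi-ample or connected. Using \cite{LL}, they also treated the spectral curves of meromorphic Higgs bundles. For the Hilbert schemes of points of $S$, Matviichuk, Pym and Schedler \cite{MPS} constructed an algebraic symplectic groupoid, hence a realization of twice the dimension. Madjou \cite{Mad} described it explicitly for $S$ itself.

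We answer the question for all simple sheaves and all $D$.

\begin{maintheorem}
The whole of $\fM$ has a canonical symplectic realization, which is an algebraic symplectic groupoid. For a connected open subset $U\subset\fM$ of finite type, the following hold:
\begin{enumerate}
\item The least dimension of a symplectic realization of $U$ is
\[
\dim U+\max_{F\in U}k(F).
\]
It is attained by an irreducible quasi-projective variety.
\item $U$ is a Poisson reduction of a symplectic variety if and only if $k(F)$ is constant on $U$.
\end{enumerate}
\end{maintheorem}

The restriction to the smooth locus is necessary, since smoothness descends along smooth surjections. The condition in (2) holds on a dense open subset of each component of $\fM$, but it can fail even for stable 1-dimensional sheaves on $\PP^2$ (Remark \ref{example}).

In Section \ref{double} we construct the groupoid as a moduli space of sheaves on two copies of $S$ glued along $D$. This double was used in \cite{BM} for smooth $D$. Shifted symplectic geometry provides a symplectic groupoid in derived stacks in this situation \cite{Ca,Sa}, and this is the starting point of \cite{MPS}. What has to be shown is that a smooth symplectic algebraic space results, even when $\Ext^2(F,F)\ne0$. In that case the sheaves on the double are not simple.

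In Section \ref{framed} we cut the groupoid down to a moduli space of sheaves framed along $D$ by a varying complex, and prove the Main Theorem. The realization so obtained depends on choices, and its fibers may be disconnected. The last two sections give principal bundles with connected fibers over the entire locus of maximal rank in two cases. Section \ref{prym} extends the relative Prymian of \cite{BM} to arbitrary $D$ and to pure 1-dimensional sheaves meeting $D$ in finitely many points. Section \ref{rank} treats torsion-free sheaves of any rank when $S$ is rational and $D$ is smooth.

For a covector $\xi$ on $(X,\sigma)$ we define the vector $v_\xi$ by $\sigma(v_\xi,\cdot)=\xi$, and put $\sigma^{-1}(\xi,\eta)=\xi(v_\eta)$. Thus $\beta:X\to\fM$ is Poisson if and only if $d\beta(v_{\beta^*\alpha})=\gamma\alpha$ for all $\alpha$.

\section{Symplectic structure on the moduli of sheaves on the double}\label{double}

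Let $Y=S_+\cup_DS_-$ be the union of two copies of $S$ along the scheme $D$. It is the flat double cover $\pi:Y\to S$ with
\[
\pi_*\cO_Y=\{(f_+,f_-)\in\cO_S\oplus\cO_S\ \mid\ f_+|_D=f_-|_D\}.
\]
Let $\iota$ be the involution exchanging $S_+$ and $S_-$. The maps $e_+(\eta)=(\gamma\eta,0)$ and $e_-(\eta)=(0,\gamma\eta)$ give exact sequences
\begin{equation}\label{OY}
0\longrightarrow\omega_{S_\pm}\xrightarrow{\ e_\pm\ }\cO_Y\xrightarrow{\ r_\mp\ }\cO_{S_\mp}\longrightarrow0 .
\end{equation}
Define $\lambda:\pi_*\cO_Y\to\omega_S$ by $\lambda(f_+,f_-)=(f_+-f_-)/\gamma$. The pairing $\lambda(fg)$ is perfect, as one sees in the basis $1,e_+(\eta)$, where $\eta$ is a local generator of $\omega_S$. By duality for $\pi$, the dualizing sheaf of $Y$ is $\cO_Y$, with trace $\int_Y=\int_S\circ\lambda$. We have
\begin{equation}\label{signs}
\textstyle\int_Y\circ\, e_\pm=\pm\int_S,\qquad \int_Y\circ\,\iota^*=-\int_Y .
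\end{equation}

For a scheme $B$, let $\fG(B)$ be the groupoid of $B$-flat families of coherent sheaves $\cE$ on $B\times Y$ which are perfect, and whose derived restrictions $\cF_\pm$ to $B\times S_\pm$ are flat families of sheaves from $\fM$. These conditions are open. So $\fG$ is an open substack of the algebraic stack of coherent sheaves on $Y$.

We use Milnor patching \cite[\S16.2]{Lu}: for a pushout of two closed immersions, the $\infty$-category of perfect complexes is the fiber product of those of the pieces. By \eqref{OY}, a perfect complex on $B\times Y$ is a flat family of sheaves as soon as its two restrictions are. Hence the isomorphism classes in $\fG(B)$ are the isomorphism classes of triples
\begin{equation}\label{triple}
(\cF_+,\cF_-,\phi),\qquad\phi:(\cF_-)_D\isoto(\cF_+)_D,
\end{equation}
where $\phi$ is an isomorphism in the derived category of $B\times D$.

Let $G$ be the fppf sheaf associated to this functor of isomorphism classes. Let $t,s:G\to\fM$ send a triple to $\cF_+$ and $\cF_-$ respectively. Automorphisms of a family of simple sheaves are scalars, so the product
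\[
(F,F',\phi)\cdot(F',F'',\psi)=(F,F'',\phi\psi)
\]
is well defined. It makes $G$ a groupoid over $\fM$ with units $\pi^*F$.

We need a variant of \cite[Chapter 10]{HL} for singular schemes. Let $X$ be a projective scheme, $B$ a smooth affine variety and $\cE$ a perfect complex on $B\times X$. A vector field $u$ on $B$ has a Kodaira--Spencer class $\kappa(u)\in\Ext^1(\cE,\cE)$. Put
\[
w_\cE(u,v)=\Tr\big(\kappa(u)\circ\kappa(v)\big)\in\cO(B)\otimes H^2(X,\cO_X).
\]
This is a 2-form on $B$ with values in $H^2(X,\cO_X)$, and it commutes with pullback in $B$ and in $X$.

\begin{lemma}\label{closed}
The form $w_\cE$ is closed. It changes sign under $\cE\mapsto\cE[1]$. It is unchanged when $\cE$ is dualized or tensored with a line bundle on $X$.
\end{lemma}

\begin{proof}
Represent $\cE$ by a bounded complex of vector bundles $\cE^\bullet$, trivialized on an affine cover. In the \v Cech complex of $\HOM^\bullet(\cE^\bullet,\cE^\bullet)$, the class $\kappa(u)$ has two components. The derivatives of the transition matrices give one in $\check C^1(\HOM^0)$, and the derivatives of the differentials give one in $\check C^0(\HOM^1)$. The trace vanishes on $\HOM^{>0}$, so $w_\cE=\sum(-1)^iw_{\cE^i}$. This proves the claim about the shift and reduces the others to a vector bundle.

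For a vector bundle, dualizing replaces $\kappa$ by minus its transpose, and twisting does not change $\kappa$. Let $g_{ij}$ be the transition matrices and $d$ the differential along $B$. Put $a=g_{ij}^{-1}dg_{ij}$ and $b=dg_{jk}\,g_{jk}^{-1}$. Up to a nonzero constant, $w_\cE$ is the class of the cocycle $\Tr(a\wedge b)$. Since $da=-a^2$, $db=b^2$ and $g_{ik}^{-1}dg_{ik}=g_{jk}^{-1}(a+b)g_{jk}$, the cochain
\[
3\,d\Tr(a\wedge b)=\Tr(a^3)+\Tr(b^3)-\Tr\big((a+b)^3\big)
\]
is the coboundary of $\Tr\big((g_{ij}^{-1}dg_{ij})^3\big)$. Hence $dw_\cE=0$.
\end{proof}

\begin{theorem}\label{groupoid}
With the above notation:
\begin{enumerate}
\item $G$ is a smooth algebraic space, $\fG\to G$ is a gerbe, and $T_EG=\Ext^1_Y(E,E)$.
\item The formula $\sigma(u,v)=\int_Y\Tr(u\circ v)$ defines a symplectic form on $G$.
\item The maps $t$ and $s$ are smooth and surjective, $t$ is Poisson and $s$ is anti-Poisson. The map $\alpha\mapsto v_{t^*\alpha}$ is an isomorphism from $T^*_{F_+}\fM$ onto $\ker ds$, and $ds(\ker dt)=\gamma(T^*_{F_-}\fM)$.
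\item $(G,\sigma)$ is a symplectic groupoid: the multiplication $m$ satisfies $m^*\sigma=\mathrm{pr}_1^*\sigma+\mathrm{pr}_2^*\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).} Let $B=\Spec A$ be of finite type and $\cE\in\fG(B)$. Put $K=\RHom(\cE,\cE)$, a perfect complex of $A$-modules. Tensoring \eqref{OY} with $R\HOM(\cE,\cE)$ gives exact triangles
\begin{equation}\label{triangle}
\RHom(\cF_\pm,\cF_\pm\otimes\omega_S)\xrightarrow{\ e_\pm\ }K\xrightarrow{\ r_\mp\ }\RHom(\cF_\mp,\cF_\mp).
\end{equation}
The third term has no negative cohomology, and its $H^0$ is $A\cdot\mathrm{id}$, which lifts to $K$. Therefore
\begin{equation}\label{end}
\End(\cE)=A\cdot\mathrm{id}\oplus\Hom(\cF_+,\cF_+\otimes\omega_S).
\end{equation}

The dimension of $\Ext^i(F,F\otimes\omega_S)$ is locally constant on $\fM$ for every $i$. Indeed, it is $1$ for $i=2$, it is $\dim_F\fM$ for $i=1$, and the Euler characteristic is locally constant. As $\fM$ is reduced, these spaces form vector bundles compatible with arbitrary base change. So \eqref{end} is a projective $A$-module compatible with base change, and its group scheme of units $\Aut(\cE)$ is smooth over $B$.

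An algebraic stack whose inertia is flat and locally of finite presentation is a gerbe over its sheaf of isomorphism classes, this sheaf is an algebraic space, and the projection to it is smooth \cite[Tags 06QJ, 0DN8]{St}. Thus $G$ is an algebraic space locally of finite type. It is covered by \'etale charts $\Spec A\to G$ given by families $\cE$.

Fix such a chart and a finite $A$-module $N$. The deformations of $\cE$ over the trivial square-zero extension $A\oplus N$ are classified by $\Ext^1(\cE,\cE\otimes_AN)=H^1(K\otimes^LN)$. Each of them defines a map $\Spec(A\oplus N)\to G$, which lifts uniquely to a retraction onto the chart. This gives a natural map
\begin{equation}\label{der}
H^1(K\otimes^LN)\longrightarrow\Der_\CC(A,N).
\end{equation}
It is surjective, because we can pull $\cE$ back along any retraction. If two deformations have the same image, the isomorphisms between them form a torsor under a smooth group scheme, so the identity of $\cE$ lifts to such an isomorphism. Hence \eqref{der} is bijective. In particular $T_EG=\Ext^1(E,E)$.

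By Serre duality on $Y$, we have $K\simeq K^*[-2]$. After localizing at a closed point $E$, the minimal free model of $K$ has the form $K^0\to K^1\to K^2$. Every endomorphism of $E$ lifts to $\cE$, so the first differential vanishes. By self-duality, so does the second. Now \eqref{der} shows that the functor $\Hom_A(\Omega_A,\cdot)$ preserves surjections. Thus $\Omega_A$ is locally free, and in characteristic zero this implies that $A$ is smooth \cite[Tag 04QN]{St}.

\textbf{(2).} On a chart we have $\sigma=\int_Yw_\cE$. So $\sigma$ is regular, and it is closed by Lemma \ref{closed}. It is nondegenerate by Serre duality for the perfect sheaf $E$.

\textbf{(3).} The differentials of $t$ and $s$ are $r_+$ and $r_-$. Since $\omega_{S_\pm}$ is an $\cO_{S_\pm}$-module, the product $e_\pm(\alpha)\circ v$ equals $e_\pm(\alpha\circ r_\pm v)$. So \eqref{signs} gives
\begin{equation}\label{adj}
\sigma(e_\pm\alpha,v)=\pm\langle\alpha,r_\pm v\rangle .
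\end{equation}
The identity of $F_\mp$ lifts to $E$, so \eqref{triangle} shows that $e_\pm$ is injective on $\Ext^1$. By \eqref{adj}, $r_\pm$ is surjective on $\Ext^1$. We obtain exact sequences
\[
0\longrightarrow T^*_{F_\pm}\fM\xrightarrow{\ e_\pm\ }T_EG\xrightarrow{\ r_\mp\ }T_{F_\mp}\fM\longrightarrow0 .
\]
Hence $s$ and $t$ are smooth, and the units show that they are surjective. Equation \eqref{adj} says that $v_{t^*\alpha}=e_+\alpha$ and $v_{s^*\alpha}=-e_-\alpha$. The remaining claims follow from $r_\pm e_\pm=\gamma$.

\textbf{(4).} Let $Y_3$ be the union of three copies of $S$ along $D$. Its functions are the triples $(f_1,f_2,f_3)$ agreeing on $D$, and it contains three copies $Y_{12},Y_{23},Y_{13}$ of $Y$. The space of composable pairs is smooth by (3). On a small \'etale chart $B$ of it, patching gives a perfect complex $\cE$ on $B\times Y_3$ whose restrictions to $Y_{12},Y_{23},Y_{13}$ represent $\mathrm{pr}_1,\mathrm{pr}_2,m$. The three pullbacks of $\sigma$ are $\int_S\lambda_{ij}(w_\cE)$, where $\lambda_{ij}(f)=(f_i-f_j)/\gamma$. Since $\lambda_{12}+\lambda_{23}=\lambda_{13}$, the claim follows.
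\end{proof}

\section{Moduli of framed sheaves and minimal realizations}\label{framed}

We begin with two standard arguments of Poisson geometry; see \cite{CFM} for the background.

\begin{lemma}\label{bound}
Let $\beta:X\to\fM$ be a Poisson submersion with $X$ symplectic. A nonempty fiber $\beta^{-1}(F)$ has dimension at least $k(F)$, with equality if and only if it is isotropic.
\end{lemma}

\begin{proof}
Let $V=\ker d\beta$ at a point of the fiber. The map $\alpha\mapsto v_{\beta^*\alpha}$ identifies $T_F^*\fM$ with $V^\perp$. As $d\beta(v_{\beta^*\alpha})=\gamma\alpha$, it identifies $\ker P$ with $V\cap V^\perp$.
\end{proof}

\begin{defn}
A subspace $W\subset T_F\fM$ is \emph{Poisson transversal} if $P$ is nondegenerate on its annihilator. A \emph{Poisson transversal} is a morphism $T\to\fM$ from a smooth variety whose differential is everywhere injective with Poisson transversal image.
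\end{defn}

The annihilator of such a $W$ meets $\ker P$ trivially, so
\begin{equation}\label{transverse}
W+\gamma(T_F^*\fM)=T_F\fM .
\end{equation}
For a Poisson transversal $T$, put $Z_T=T\times_{\fM,s}G$. Suppose that $T\to\fM$ is given by a family of sheaves, and let $\{\Theta_b\}_{b\in T}$ be its derived restriction to $D$. By \eqref{triple}, $Z_T$ is the moduli space of \emph{$\Theta$-framed sheaves}
\[
(F,b,\phi),\qquad F\in\fM,\quad b\in T,\quad\phi:\Theta_b\isoto F_D,
\]
with $\phi$ taken up to a scalar. The map $t$ forgets $(b,\phi)$.

\begin{lemma}\label{slice}
The pullback of $\sigma$ to $Z_T$ is symplectic, and $t:Z_T\to\fM$ is a Poisson submersion of relative dimension $\dim T$. The vectors $v_{t^*\alpha}$ are tangent to the fibers of $Z_T\to T$.
\end{lemma}

\begin{proof}
The space $Z_T$ is smooth and immersed in $G$. Its conormal space is the pullback by $s$ of that of $T$. Since $s$ is anti-Poisson, $\sigma^{-1}$ is nondegenerate on it, so $Z_T$ is symplectic. The vectors $v_{t^*\alpha}$ of $G$ lie in $\ker ds$, which is tangent to $Z_T$. They are therefore also the vectors $v_{t^*\alpha}$ of $Z_T$, and $t|_{Z_T}$ is Poisson. They are nonzero for $\alpha\ne0$, so $t|_{Z_T}$ is a submersion. Finally, the dimension of $Z_T$ at $(F,b,\phi)$ is $\dim T+\dim\ker ds=\dim T+\dim_F\fM$.
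\end{proof}

To make $t$ surjective and $Z_T$ connected, we need a single irreducible $T$ meeting all the orbits of $G$ in a given open set. The next lemma provides it.

\begin{lemma}\label{bertini}
Let $q:I\to R$ be a smooth surjection of smooth irreducible quasi-projective varieties. Let $p:I\to B$ be a smooth surjection onto an algebraic space such that $q(p^{-1}(b))$ is infinite for all $b\in B(\CC)$. Let $1\le k<\dim R$, and let $\cW$ be an open subset of the bundle of tangent $k$-planes of $R$ with all fibers $\cW_x$ nonempty. Assume that
\begin{equation}\label{hyp}
W+dq(\ker d_yp)=T_{q(y)}R\qquad\text{for all } y\in I,\ W\in\cW_{q(y)}.
\end{equation}
Then there is a smooth locally closed subvariety $T\subset R$ of dimension $k$, with all tangent spaces in $\cW$, such that $q^{-1}(T)$ is irreducible and maps onto $B$.
\end{lemma}

\begin{proof}
Put $c=\dim R-k$ and $m=\dim B+1$. Embed $R$ in a projective space, and let $V$ be the vector space of $c$-tuples of forms of degree $2m-1$. Such forms take arbitrary 1-jets at any $m$ distinct points. For $f\in V$, let $T_f$ be the set of $x\in R$ such that $f(x)=0$ and $d_xf$ has rank $c$ on $T_xR$ with kernel in $\cW$. It is a smooth open subset of the zero scheme of $f$ in $R$.

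Consider $J=\{(f,y)\in V\times I\mid q(y)\in T_f\}$. It is locally defined by $c$ equations. By \eqref{hyp}, their differentials are independent along the fibers of $V\times I\to V\times B$. Hence $J\to V\times B$ is smooth, and the complement $N$ of its image is closed. Each fiber $N_b\subset V$ is a cone.

We claim that $N_b$ has codimension at least $m$. Choose distinct points $x_1,\dots,x_m$ in $q(p^{-1}(b))$. Choose $f_1,\dots,f_m\in V$ such that $x_j\in T_{f_j}$ and $f_j$ has zero 1-jet at $x_i$ for $i\ne j$. If $f=\sum a_jf_j$ and $a_j\ne0$, then $x_j\in T_f$, so $f\notin N_b$. Thus the closed cone $N_b$ meets an $m$-dimensional linear subspace only at $0$, which proves the claim.

It follows that $\dim N<\dim V$. So a general $f$ lies in no $N_b$, which means that $q^{-1}(T_f)$ maps onto $B$. Since $q(I)$ has dimension greater than $c$, the zero locus of $f\circ q$ is irreducible for general $f$, by Bertini's theorem for morphisms \cite[Theorem 3.3.1]{La}. Its open subset $q^{-1}(T_f)$ is then irreducible too, and we take $T=T_f$.
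\end{proof}

\begin{theorem}\label{minimal}
Let $U\subset\fM$ be a connected open subset of finite type and dimension $n$, and let $k=\max_{F\in U}k(F)$.
\begin{enumerate}
\item $U$ has a connected symplectic realization $Z$ of dimension $n+k$. If $k>0$, it is an open subset of a moduli space of $\Theta$-framed sheaves.
\item $U$ has an irreducible quasi-projective symplectic realization of dimension $n+k$. It has no realization of smaller dimension, even a holomorphic one.
\item If $k(F)$ is constant on $U$, these realizations have isotropic fibers. Otherwise no realization of $U$ has all its fibers isotropic.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).} Let $G_U$ be the connected component of $s^{-1}(U)\cap t^{-1}(U)$ containing the units. The sheaves in $U$ form a bounded family. So do those in $G_U$, which are extensions of $F_-$ by $F_+\otimes\omega_S$. Adding a basis of the sections of a sufficiently positive twist, we obtain open subsets $R$ and $Q$ of Quot schemes, with smooth surjections
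\[
\rho:R\longrightarrow U,\qquad Q\longrightarrow G_U .
\]
Their fibers are homogeneous under general linear groups. Hence $R$ and $Q$ are smooth irreducible quasi-projective varieties. We multiply both by $\mathbb A^1$, so that all these fibers have positive dimension. The map $\rho$ is affine, being the composite of a projection along $\mathbb A^1$ and a principal $\mathrm{PGL}$-bundle.

If $k=0$, take $Z=U$. Let $k>0$. Put $I=R\times_{U,s}Q$, which is smooth, irreducible and quasi-projective. Let $q:I\to R$ be the projection, and let $p:I\to U$ be induced by $t$. Both are smooth surjections. Each set $q(p^{-1}(F))$ contains a fiber of $\rho$, so it is infinite.

Let $\cW$ consist of the $k$-planes that $d\rho$ maps injectively onto a Poisson transversal subspace. This is an open condition. The number $n-k$ is the least rank of $P$ on $U$. So it is even, and every cotangent space of $U$ contains an $(n-k)$-dimensional subspace on which $P$ is nondegenerate. Thus all fibers of $\cW$ are nonempty. By Theorem \ref{groupoid}(3), $dq(\ker dp)=d\rho^{-1}(\im\gamma)$, so \eqref{hyp} follows from \eqref{transverse}.

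Lemma \ref{bertini} now gives a Poisson transversal $T\to U$ of dimension $k$, carrying a family of sheaves, such that $T\times_UQ$ is irreducible and maps onto $U$ by $t$. The same then holds for the open subset $Z=T\times_UG_U$ of $Z_T$. By Lemma \ref{slice}, $Z$ is the required realization.

\textbf{(2).} We may assume $\dim Z>0$. Put $R'=T\times_UQ$ if $k>0$, and $R'=R$ if $k=0$. Then $R'$ is irreducible and quasi-projective, and $R'\to Z$ is a smooth surjection with fibers of positive dimension. Apply Lemma \ref{bertini} with $q=\mathrm{id}_{R'}$, with $B=Z$, and with $\cW$ the set of complements to the tangent spaces of these fibers. It gives an irreducible quasi-projective variety $X$ and an \'etale surjection $X\to Z$. With the pulled back form, $X$ is a realization of $U$. The lower bound is Lemma \ref{bound}.

\textbf{(3).} The first claim is Lemma \ref{bound}. If a realization has isotropic fibers, the same lemma shows that $k(F)$ equals its relative dimension. So $k(F)$ is locally constant, hence constant.
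\end{proof}

Theorems \ref{groupoid} and \ref{minimal} together prove the Main Theorem.

\section{The relative Prymian for an arbitrary anticanonical divisor}\label{prym}

A pure 1-dimensional sheaf $F$ on $S$ is locally the cokernel of an injective square matrix. The determinant of this matrix defines the Fitting support $C$ of $F$, and in a flat family $C$ is a relative Cartier divisor.

Fix $\delta\ge1$. Let $\fN$ be the moduli space of simple pure 1-dimensional sheaves for which $\Delta=C\cap D$ is finite of length $\delta$. For $F\in\fN$ the map $\gamma:F\otimes\omega_S\to F$ is injective, and its cokernel $F_D$ is an $\cO_\Delta$-module of length $\delta$. The composite of any map $F\to F\otimes\omega_S$ with $\gamma$ is a non-surjective scalar, hence zero. So $\Ext^2(F,F)=\Hom(F,F\otimes\omega_S)^*=0$, and $\fN$ is open in $\fM$.

Let $\fN^\circ\subset\fN$ be the open subset where $F$ is an invertible $\cO_C$-module near $\Delta$. Equivalently, $F_D\simeq\cO_\Delta$, or $\dim F\otimes\CC_x\le1$ for all $x\in D$. We do not require $C$ to be reduced or transversal to $D$.

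Fix a line bundle $\cH$ on $S$, for example $\cO_S$, and put
\[
F^\vee=R\HOM(F,\cH)[1]=\HOM_C\big(F,\cH(C)|_C\big).
\]
This defines an involution $\theta$ of $\fN$, which preserves $C$ and $\fN^\circ$. Let $\cP$ be the moduli space of pairs
\[
(F,\phi),\qquad F\in\fN^\circ,\quad\phi:(F^\vee)_D\isoto F_D\ \text{ up to a scalar}.
\]
We regard it as the subfunctor of $G$ formed by the triples $(F,F^\vee,\phi)$.

\begin{theorem}\label{prymthm}
With the above notation:
\begin{enumerate}
\item For $F\in\fN$ we have $k(F)\ge\delta-1$, with equality if and only if $F\in\fN^\circ$. The complement of $\fN^\circ$ in $\fN$ has codimension at least $2$.
\item The projection $\beta:\cP\to\fN^\circ$ is a torsor under the smooth affine group scheme with connected fibers $H^0(\cO_\Delta)^\times/\CC^*$. The form $\frac12\sigma|_\cP$ is symplectic, and $\beta$ is a Poisson submersion with isotropic fibers. Thus an open subset of $\fN$ is a Poisson reduction if and only if it lies in $\fN^\circ$.
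\item Over the locus where $F$ is invertible on all of $C$, the support map $\cP\to\Hilb_S$ is a submersion with Lagrangian fibers.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).} Fix $x\in D$ and $m\ge2$, and let $N_{x,m}\subset\fN$ be the locus where $\dim F\otimes\CC_x=m$. Take $F\in N_{x,m}$. Near $(F,x)$, a local universal family is the cokernel of an $m\times m$ matrix $A$, and $N_{x,m}$ is given by $A(x)=0$. The differential of these equations is the composite
\[
\Ext^1(F,F)\longrightarrow\Ext^1_D(F_D,F_D)\longrightarrow\Mat_m(\CC).
\]
The summand of the middle term at $x$ is $M/(AM+MA)$, where $M=\Mat_m(\cO_{D,x})$, and the second map is evaluation at $x$. This map is surjective. By \eqref{les}, the cokernel of the first map has dimension at most $1$. So $N_{x,m}$ has codimension at least $m^2-1\ge3$. Letting $x$ vary in $D$, we see that $\fN\setminus\fN^\circ$ has codimension at least $2$.

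On $\fN^\circ$ we have $\dim\End(F_D)=\delta$. By semicontinuity, $\dim\End(F_D)\ge\delta$ on $\fN$, with equality on an open subset $\fN'\supset\fN^\circ$. Over $\fN'$ the maps
\[
H^0(\cO_\Delta)\longrightarrow\End(F_D)
\]
form a morphism of vector bundles of the same rank $\delta$. Its determinant is nonzero outside codimension $2$, hence everywhere. So $F_D$ is a faithful $\cO_\Delta$-module for $F\in\fN'$.

Each local ring of $\Delta$ is an Artinian complete intersection, so its socle is one-dimensional. An element of a faithful module that is not killed by the socle generates a free submodule. Hence $\cO_\Delta$ embeds in $F_D$. The lengths agree, so $F_D\simeq\cO_\Delta$ and $\fN'=\fN^\circ$.

\textbf{(2).} An isomorphism $\phi$ is a generator of the invertible $\cO_\Delta$-module
\begin{equation}\label{square}
F_D\otimes F_D\otimes\cH(C)^{-1}.
\end{equation}
The schemes $\Delta$ form a finite flat family, which gives the torsor statement. In particular $\cP$ is smooth.

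On $s^{-1}(\fN^\circ)\cap t^{-1}(\fN^\circ)\subset G$ consider the involution
\[
\tau(E)=\iota^*R\HOM(E,\pi^*\cH)[1],
\]
modeled on those of \cite{MT,BM}. By Lemma \ref{closed}, the shifted duality changes the sign of $\sigma$. By \eqref{signs}, so does $\iota^*$. Hence $\tau^*\sigma=\sigma$.

On triples, $\tau(F,F',\phi)=(F'^\vee,F^\vee,\phi^\vee)$, where $\phi^\vee$ is the transpose. So $t\tau=\theta s$, and the fixed locus of $\tau$ is contained in $\cP$. Conversely, for $F'=F^\vee$, transposition acts on \eqref{square} by exchanging the first two factors, up to an overall sign fixed by conventions. The exchange is the identity because $F_D$ is invertible, and the sign is a scalar. This argument holds in families, so $\cP$ is the fixed locus of $\tau$ as a functor. Its tangent spaces are the $(+1)$-eigenspaces of the symplectic involution $d\tau$. Therefore $\sigma|_\cP$ is symplectic.

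Let $v=v_{t^*\alpha}$, computed in $G$. The vector $v+d\tau(v)$ is tangent to $\cP$. For $u$ tangent to $\cP$ we have
\[
\tfrac12\sigma\big(v+d\tau(v),u\big)=\sigma(v,u)=\beta^*\alpha(u).
\]
Moreover $dt(v+d\tau(v))=\gamma\alpha+d\theta(ds(v))=\gamma\alpha$. Hence $\beta$ is Poisson for $\frac12\sigma|_\cP$. Its fibers have dimension $\delta-1=k(F)$, so they are isotropic by Lemma \ref{bound}. On any Poisson reduction $k(F)$ is locally constant, so the last claim follows from (1).

\textbf{(3).} Let $F$ be invertible on $C$, and let $g=h^1(\cO_C)$. We have $H^0(\cO_C)=\End(F)=\CC$ and $H^0(\cO_C(-D))=\Hom(F,F\otimes\omega_S)=0$. Since $\omega_C=\cO_C(C-D)$, duality gives
\[
h^1(\cO_C(C))=0,\qquad h^0(\cO_C(C))=h^1(\cO_C(-D))=g+\delta-1 .
\]
So $\Hilb_S$ is smooth of dimension $g+\delta-1$ at $C$. Near $F$, the space $\fN$ is the relative Picard space of the universal curve, which is smooth of relative dimension $g$. Hence the support map is a submersion, and $\dim\cP=2(g+\delta-1)$.

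The local-to-global spectral sequence gives subspaces $H^1(\cO_C)\subset T_F\fN$ and $H^1(\cO_C(-D))\subset T_F^*\fN$. The first is the tangent space to $\Pic(C)$. They pair to zero, because the product factors through $H^2$ of a sheaf on $C$. By dimension, the second is the conormal space to $\Pic(C)$. Since $\gamma$ maps the second into the first, functions pulled back from $\Hilb_S$ Poisson commute on $\fN$. By (2), they also commute on $\cP$. The fibers in $\cP$ are thus coisotropic of half dimension, that is, Lagrangian.
\end{proof}

\begin{remark}
Since $\beta$ is affine, $\cP$ is quasi-projective over any moduli space of stable sheaves. If $H^1(\cO_S)=0$, we can take $\cH=\cO_S(-C)$, so that $L^\vee=L^{-1}$ for a line bundle $L$ on $C$. For smooth $D$, the part of $\cP$ over the smooth curves transversal to $D$ is then the relative Prymian of \cite[Theorem 1.2 and Remark 1.3]{BM}.
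\end{remark}

\begin{remark}\label{example}
Let $S=\PP^2$ and let $D$ be any cubic. Take an integral cubic $C\not\subset D$ with a node on $D$, and let $F$ be the direct image of the structure sheaf of its normalization. Then $F$ is stable and lies in $\fN\setminus\fN^\circ$, with $\delta=9$. The component $U$ of the stable part of $\fN$ containing $F$ has dimension $C^2+1=10$. By Theorem \ref{prymthm}(1), the general corank on $U$ is $8$, while $k(F)>8$, so $k(F)=10$. Thus $U$ is not a Poisson reduction of any symplectic manifold. Its smallest realization has dimension $20$, the same as the groupoid.
\end{remark}

\section{Moduli of framed torsion-free sheaves}\label{rank}

In this section $S$ is rational and $D$ is smooth, so $D$ is an elliptic curve. Fix $r\ge2$ and a line bundle $\Lambda$ of degree $e$ on $D$, and put $h=\gcd(r,e)$. Let $\fM(r,\Lambda)$ be the moduli space of all simple torsion-free sheaves of rank $r$ with $\det F|_D\simeq\Lambda$. We do not fix the Chern classes. As in Section \ref{prym}, $F_D$ is a sheaf and $\Ext^2(F,F)=0$, so $\fM(r,\Lambda)$ is open in $\fM$.

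There is a Fourier--Mukai autoequivalence $\Phi$ of $D^b(D)$ that identifies the torsion sheaves of length $h$ with the semistable bundles of rank $r$ and degree $e$ \cite{HP}. For an effective divisor $\Delta\subset D$ of degree $h$, put $\Theta_\Delta=\Phi(\cO_\Delta)$. For $e=0$ these are the regular bundles of \cite{FMW}. Since $\Phi$ acts bijectively on $K_0(D)=\mathbb Z\oplus\Pic(D)$, the condition $\det\Theta_\Delta\simeq\Lambda$ defines a complete linear system $B\simeq\PP^{h-1}$. Applying $\Phi$ to the universal divisor gives a vector bundle $\Theta$ on $B\times D$.

Let $U\subset\fM(r,\Lambda)$ be the locus where $F_D\simeq\Theta_\Delta$ for some $\Delta\in B$. Let $Z$ be the moduli space of triples $(F,\Delta,\phi)$, with $F\in U$ and $\phi:\Theta_\Delta\isoto F_D$ taken up to a scalar.

\begin{theorem}\label{rankthm}
With the above notation:
\begin{enumerate}
\item On $\fM(r,\Lambda)$ we have $k(F)\ge h-1$, with equality if and only if $F\in U$. The subset $U$ is open and dense.
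\item The projection $\beta:Z\to U$ is a torsor under the group scheme with fibers $H^0(\cO_\Delta)^\times/\CC^*$. There is an algebraic symplectic form on $Z$ for which $\beta$ is a Poisson submersion with isotropic fibers.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1).} Harder--Narasimhan filtrations on $D$ split. If $F_D$ is not semistable, write $F_D=V_1\oplus V_2$, where $V_1$ is the part of maximal slope (the torsion, if there is any). Let $r_1$ and $e_1$ be its rank and degree. Then $\chi(V_2,V_1)=re_1-r_1e$ is a positive multiple of $h$, so $\dim\End(F_D)\ge h+2$.

If $F_D$ is semistable, then $\End(F_D)$ is the endomorphism algebra of a torsion sheaf of length $h$. This has dimension at least $h$, with equality exactly for the sheaves $\cO_\Delta$. This proves the first claim, and $U$ is open by semicontinuity.

By \eqref{les}, the image of $\Ext^1(F,F)$ in $\Ext^1(F_D,F_D)$ has codimension at most one. As the determinant is fixed, it is the traceless part. So the deformations of $F$, together with twists by $\Pic^0(D)$, induce a versal deformation of $F_D$. The stack of coherent sheaves of rank $r$ and degree $e$ on a smooth curve is irreducible. On it, the condition $\dim\End=h$ is open, nonempty and invariant under twists. Hence $U$ is dense.

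\textbf{(2).} A flat family of sheaves of the form $\cO_\Delta$ is, locally on the base, the structure sheaf of a unique relative divisor. Applying $\Phi^{-1}$ in families, we get a morphism $\nu:U\to B$ such that the family $F_D$ is \'etale locally isomorphic to $\nu^*\Theta$. This gives the torsor statement.

Under $\Phi$, the differential $d\nu$ is the restriction map $\Ext^1(F,F)\to\Ext^1(F_D,F_D)$. Its kernel is $\im\gamma$, of codimension $h-1$, so $\nu$ is smooth. By a theorem of Mathur \cite{Mat}, a vector bundle of rank at least $2$ on a curve in a smooth projective surface extends to a $\mu$-stable bundle on the surface, provided its determinant extends. So $\nu$ is surjective if $\fM(r,\Lambda)\ne\varnothing$, which we may assume. This is why all Chern classes were allowed.

We now glue local symplectic forms, in the spirit of \cite{DD}. Choose an \'etale cover $\{B_i\to B\}$ with local sections of $\nu$, given by families $\cF_i$ with isomorphisms $\psi_i:\Theta|_{B_i\times D}\isoto(\cF_i)_D$. The tangent spaces of $B_i$ are complementary to $\im\gamma$, so $B_i\to U$ is a Poisson transversal. The map
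\[
z_i:(F,\Delta,\phi)\longmapsto(F,\cF_i,\phi\psi_i^{-1})
\]
identifies $Z\times_BB_i$ with the space $Z_{B_i}$ of Lemma \ref{slice}. Let $\sigma_i=z_i^*\sigma$.

Over $B_i\times_BB_j$ we have $z_j=z_i\cdot g_{ij}$, where $g_{ij}=(\cF_i,\cF_j,\psi_i\psi_j^{-1})$. By Theorem \ref{groupoid}(4), the closed 2-forms $g_{ij}^*\sigma$ form a \v Cech cocycle on $B$, and $\sigma_j-\sigma_i$ is the pullback of $g_{ij}^*\sigma$. Since $H^1(\PP^{h-1},\Omega^2)=0$, also in the \'etale topology, we can write $g_{ij}^*\sigma=\eta_j-\eta_i$ with 2-forms $\eta_i$ on $B_i$. The forms $d\eta_i$ glue to a global 3-form on $\PP^{h-1}$, which is zero. Hence the forms $\sigma_i-\eta_i$ glue to a closed 2-form $\sigma_Z$ on $Z$.

Let $v_\alpha$ be the vector dual to $\beta^*\alpha$ under $\sigma_i$. By Lemma \ref{slice} it is tangent to the fibers of $Z\to B$, so
\[
\sigma_Z(v_\alpha,\cdot)=\beta^*\alpha,\qquad d\beta(v_\alpha)=\gamma\alpha .
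\]
By the first identity, a vector $u$ in the kernel of $\sigma_Z$ lies in $\ker d\beta$. This space has dimension $h-1=k(F)$, so it consists of the $v_\alpha$ with $\gamma\alpha=0$. Thus $u=v_\alpha$ with $\beta^*\alpha=0$, and $u=0$. So $\sigma_Z$ is symplectic, and the two identities say that $\beta$ is Poisson. Its fibers are isotropic by Lemma \ref{bound}.
\end{proof}

\begin{remark}
For general $D$ and constant $k(F)$, each fiber of the realization $Z\to U$ of Theorem \ref{minimal} is a finite union of torsors under the connected group $\Aut(F_D)/\CC^*$. Theorems \ref{prymthm} and \ref{rankthm} achieve a single torsor. We do not know whether connected fibers can be achieved in every case; the question of \cite{BM} does not require it.
\end{remark}

\end{document}
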